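# Finiteness of logarithmic enhancements in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z\to S$ be a proper, log smooth, saturated family of any relative dimension over a locally noetherian base. We prove that the logarithmic enhancements of a morphism from $\underline Z$ to a log algebraic stack are parametrized by a scheme finite over $\underline S$. No contact orders or other discrete data are fixed. In relative dimension one this extends the properness theorems of Gross–Siebert and Abramovich–Chen–Marcus–Wise. For curves we also bound all contact orders linearly in the degree.

## 1. Introduction

Log structures are taken in the étale topology and are fine and saturated (fs) unless stated otherwise. We write $\underline Z$ for the underlying scheme of $Z$, $\alpha:M\to\mathcal O$ for the structure map, and $\overline M=M/\mathcal O^\times$ for the ghost sheaf.

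### Previous results

Gross and Siebert [GS, Theorems 0.1, 0.2] constructed the stack $\mathscr M(X/S)$ of basic stable log maps in characteristic zero, for Zariski log structures. For projective $X$ they proved that $\mathscr M(X/S,\beta)$ is proper when the class $\beta$ is *combinatorially finite*. Chen [C] and Abramovich–Chen [AC] treated globally generated ghost sheaves.

The best general result for curves is due to Abramovich, Chen, Marcus and Wise [ACMW, Theorem 1.1.1]. For every projective fs log scheme over $\mathbb C$, the stack of stable log maps with fixed genus, curve class and contact orders is proper. Wise [W2] deduced that it is finite over the stack of ordinary stable maps. For curves with negative contact orders, which we do not consider, see [J, HHS].

For domains of higher dimension, Wise proved that log morphisms form an algebraic space *locally* of finite type [W1], and that a minimal enhancement of a given combinatorial type is unique [W2]. These results give neither boundedness nor properness. Ascher and Molcho [AM] treated the special case of stable toric varieties. I know of no general boundedness or properness theorem for domains of dimension greater than one.

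### New results

A log smooth morphism is saturated exactly when it is integral and has reduced geometric fibres [Og, IV.4.3.6]. Examples are log curves, toroidal pairs and semistable degenerations.

**Theorem A.** *Let $S$ be a locally noetherian log scheme and $\pi:Z\to S$ a proper, log smooth, saturated morphism of log schemes. Let $X$ be any log algebraic stack over $S$, and $f:\underline Z\to\underline X$ an $\underline S$-morphism. Then the functor on log schemes over $S$*
$$T\longmapsto\{S\text{-morphisms } Z_T\to X\text{ enhancing } f_T\}$$
*is represented by a log scheme whose underlying scheme is finite over $\underline S$.*

**Corollary B.** *Let $X$ be projective over a noetherian log scheme $S$, in any characteristic, including mixed characteristic.*

1. *If $Z\to S$ is projective, log smooth and saturated, then the log morphisms $Z\to X$ are represented by a log scheme finite over $\mathrm{Hom}_{\underline S}(\underline Z,\underline X)$.*
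2. *The whole forgetful morphism $\mathscr M(X/S)\to\mathbf M(\underline X/\underline S)$ is finite. Hence the stack of all basic stable log maps with given genus, number of markings and degree is proper over $\underline S$.*

The main advance is the passage to domains of arbitrary dimension. For curves, Theorem A also removes the restrictions on the base and the target, and the need to fix contact orders.

For a sharp fs monoid $G$ and $u\in\mathrm{Hom}(G,\mathbb R)$, let $|u|$ be the maximum of $|u(m)|$ over the irreducible elements $m\in G$.

**Theorem C.** *Let $X$ be a noetherian log scheme with an ample line bundle $L$. There is a constant $\kappa=\kappa(X,L)$ with the following property. If $f:C\to X$ is a log map from a prestable log curve over a geometric log point, and $d=\deg f^*L$, then its contact orders $u_p,u_q$ [GS, Discussion 1.8] satisfy*
$$\sum_{\text{markings }p}|u_p|\le\kappa d,\qquad |u_q|\le\kappa d\quad\text{for every node }q.$$

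The constant does not depend on the genus or on the number of markings.

### Method and credit

We attach coherent sheaves to canonical ideals of the target log structure. Their degrees bound the slopes of certain concave piecewise linear functions, and these slopes control the contact orders. The functions are linear on the barycentric subdivision, whose use for boundedness goes back to [ACMW]. The flux estimate in Theorem C is of the kind familiar for tropical curves, cf. [NS]. We never modify the domain or the target, which is why the argument works in all dimensions.

For the valuative criterion we use the maximal extension of a log structure over a valuation ring, an idea found in Molcho–Wise [MW].

## 2. Setting and quoted results

Let $\pi:Z\to S$ be as in Theorem A and let $M$ be any log structure on $\underline Z$. For a log scheme $T$ over $S$, put
$$H(M)(T)=\mathrm{Hom}(M|_{\underline Z_T},M_{Z_T}),$$
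the set of morphisms of log structures. We will deduce Theorem A from the following.

**Theorem 2.1.** *$H=H(M)$ is represented by a log scheme finite over $\underline S$.*

The statement is local on $S$, so **we assume $\underline S$ affine and noetherian**. Put $\overline M^{\rm gp}_{Z/S}=\overline M_Z^{\rm gp}/\pi^{-1}\overline M_S^{\rm gp}$. Its rank at a point is the *relative rank*. The *type* of $\varphi\in H(T)$ is the induced map $\overline M\to\overline M^{\rm gp}_{Z_T/T}$.

We use the following known results.

**(F1) Local structure** [K1, 3.5, 4.1, 4.5; Og, I.4.6, I.4.8, IV.3.3.1]. The morphism $\pi$ is flat. Let $z$ be a geometric point of $Z$, and put $P=\overline M_{Z,z}$ and $Q=\overline M_{S,\pi(z)}$. Then $Q\to P$ is injective and $P^{\rm gp}/Q^{\rm gp}$ is torsion free. The set
$$E=P\smallsetminus\big((Q\smallsetminus0)+P\big)$$
is the union of the faces of $P$ meeting $Q$ only in $0$, and addition $E\times Q\to P$ is bijective. In particular $E$ injects into $P^{\rm gp}/Q^{\rm gp}$, and $P\oplus_QQ'=E\times Q'$ for every $Q\to Q'$.

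Étale locally, a chart $Q\to M_S$ extends to a chart $P\to M_Z$, $p\mapsto[p]$, for which
$$\underline Z\to\underline S\times_{\operatorname{Spec}\mathbb Z[Q]}\operatorname{Spec}\mathbb Z[P]$$
is smooth. We write $\chi^p=\alpha([p])$. All of this applies to every base change of $\pi$.

**(F2) Representability** [W1, Theorem 1.1]. Since $\pi$ is proper, flat and integral with reduced geometric fibres, the functor $H$ on *fine* log schemes is represented by a fine log algebraic space $H^{\rm fine}$, locally of finite type over $S$. (Apply the cited theorem to the target $(\underline Z,M\oplus\pi^*M_S)$.) So $H$ is represented by the saturation of $H^{\rm fine}$, which is finite over $H^{\rm fine}$.

**(F3) Uniqueness for a given type** [W2, Theorem 2.2]. Suppose in addition that $\underline S$ is the spectrum of an algebraically closed field and that $\pi$ is strict on a dense open set. Then $H^{\rm fine}$ has at most one point of each type.

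**(F4) Lifting a ghost map** [GS, Lemma 2.12; W1, Lemma 2.2.2]. Given log structures $M_1,M_2$ on a scheme $Y$ and a map $\overline M_1\to\overline M_2$, its lifts to morphisms $M_1\to M_2$ are represented by a scheme affine and of finite type over $Y$.

**(F5) Weil restriction.** Weil restriction along a proper flat morphism of noetherian schemes takes closed subschemes to closed subschemes. It takes relatively affine schemes of finite type to relatively affine schemes of finite type. Both statements follow from the representability of $\mathrm{Hom}(\mathcal F,\mathcal O)$ by such a scheme, for $\mathcal F$ coherent [St, Tag 08K6].

**(F6) Isomorphisms** [Ol, §3]. Given two fine log structures on an $\underline S$-scheme $T$, each receiving $M_S$, the isomorphisms between them compatible with $M_S$ form an algebraic space of finite presentation over $T$.

**(F7) Log regularity** [K2, 4.1, 8.2, 11.6]. A log scheme that is log smooth over a discrete valuation ring with its standard log structure is normal. Its log structure is the sheaf of functions that are invertible on the locus where the log structure is trivial.

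## 3. Canonical ideals

Fix $r\ge1$, and let $G$ be a sharp fs monoid of rank at most $r$. Put $\sigma=\mathrm{Hom}(G,\mathbb R_{\ge0})$. For a nonzero face $\gamma$ of $\sigma$, let $b_\gamma$ be the sum of the primitive integral generators of its rays. For $c=(c_1,\dots,c_r)\in\mathbb Z_{>0}^r$ define
$$I_c(G)=\{m\in G:\ b_\gamma(m)\ge c_{\dim\gamma}\text{ for all }\gamma\ne0\},\qquad \psi_c(V)=\min_{m\in I_c(G)}V(m)\quad(V\in\sigma).$$
The ideal $I_c(G)$ is nonempty and finitely generated. So $\psi_c$ is concave and piecewise linear.

Call a pair $(V,u)$ *admissible* if $V+\varepsilon u\in\sigma$ for all small $\varepsilon\ge0$. The right derivative of $\psi_c(V+\varepsilon u)$ at $\varepsilon=0$ is then
$$\partial_c(V,u)=\min\{u(m):\ m\in I_c(G),\ V(m)=\psi_c(V)\}.\tag{1}$$

**Lemma 3.1.** *For a face $F\subset G$, the image of $I_c(G)$ in $G/F$ is $I_c(G/F)$. Hence $\psi_c$ is compatible with restriction to faces of $\sigma$.*

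*Proof.* The conditions defining $I_c(G/F)$ are those with $\gamma\subset F^\perp$. This gives one inclusion. Conversely, lift an element of $I_c(G/F)$ to $G$ and add a large multiple of an interior element of $F$. This achieves the conditions with $\gamma\not\subset F^\perp$ and does not affect the others. ∎

**Lemma 3.2.** *Let $\mathcal G$ be a finite set of sharp fs monoids of rank at most $r$. There are a finite set $\mathcal C\subset\mathbb Z^r_{>0}$ and a constant $\kappa_0$ such that*
$$|u|\le\kappa_0\sum_{c\in\mathcal C}|\partial_c(V,u)|$$
*for every $G\in\mathcal G$ and every admissible $(V,u)$.*

*Proof.* Let $\Phi=(0=\gamma_0\subset\gamma_1\subset\dots\subset\gamma_n=\sigma)$ be a chain of faces with $\dim\gamma_i=i$. The vectors $b_{\gamma_1},\dots,b_{\gamma_n}$ form a basis. Let $g_1,\dots,g_n\in G^{\rm gp}\otimes\mathbb Q$ be the dual basis, and put $g_{\Phi,c}=\sum_{i\le n}c_ig_i$.

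We claim that if all the ratios $c_j/c_{j-1}$ are large, then
$$b_\gamma(g_{\Phi,c})\ge c_{\dim\gamma}\quad\text{for all }\gamma\neq0.\tag{2}$$
Let $j$ be minimal with $\gamma\subset\gamma_j$. If $\gamma=\gamma_j$, equality holds. Otherwise $\dim\gamma<j$. For $i>j$ the form $g_i$ vanishes on $\gamma_j$. The form $g_j$ is nonnegative on $\gamma_j$ and vanishes there exactly on $\gamma_{j-1}$, so $b_\gamma(g_j)>0$. Thus the term $c_jb_\gamma(g_j)$ dominates all other terms in (2). There are finitely many triples $(G,\Phi,\gamma)$, so the claim follows.

Choose for $\mathcal C$ a basis of $\mathbb Q^r$ consisting of such vectors $c$, scaled so that all $g_{\Phi,c}$ lie in $G^{\rm gp}$. By (2) and saturation, $g_{\Phi,c}\in I_c(G)$. Every $m\in I_c(G)$ satisfies $b_{\gamma_i}(m)\ge c_i=b_{\gamma_i}(g_{\Phi,c})$. Therefore $\psi_c=g_{\Phi,c}$ on the cone spanned by the $b_{\gamma_i}$.

These cones form the barycentric subdivision of $\sigma$. One of them contains $V+\varepsilon u$ for all small $\varepsilon\geq 0$. For its chain $\Phi$ we get $\partial_c(V,u)=u(g_{\Phi,c})$. The elements $g_{\Phi,c}$, $c\in\mathcal C$, span $G^{\rm gp}\otimes\mathbb Q$, and the inequality follows. ∎

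Now let $M$ be a log structure on a noetherian scheme. Its ghost stalks fall into finitely many isomorphism classes. Choose $r$, $\mathcal C$ and $\kappa_0$ for these classes.

For $c\in\mathcal C$, let $\mathcal I_c\subset M$ be the sheaf of sections whose image in each $\overline M_z$ lies in $I_c(\overline M_z)$. Define
$$\mathcal E_c=\mathcal O\otimes_{\mathbb Z[M]}\mathbb Z[\mathcal I_c].$$
This is the $\mathcal O$-module generated by symbols $\langle m\rangle$, for $m\in\mathcal I_c$, with relations $\langle m'm\rangle=\alpha(m')\langle m\rangle$ for $m'\in M$.

On a chart $G=\overline M_z\to M$, Lemma 3.1 shows that $I_c(G)$ generates $\mathcal I_c$. The stalks of $M$ and $\mathcal I_c$ are obtained from $G$ and $I_c(G)$ by localizing at a face $F$ and pushing out along $F^{\rm gp}\to\mathcal O^\times$. So on this chart
$$\mathcal E_c=\mathcal O\otimes_{\mathbb Z[G]}\mathbb Z[I_c(G)].$$
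Hence **$\mathcal E_c$ is coherent, and its formation commutes with pullback.**

## 4. Bounding contact orders

A *standard point* of $H$ is a morphism $T\to H$, where $T=(\operatorname{Spec}k,\ k^\times\times\varpi^{\mathbb N})$ is the standard log point over an algebraically closed field. Every point of $H$ is the image of a standard point, since every sharp fs monoid has a local homomorphism to $\mathbb N$.

Fix a standard point, given by $T\to S$ and $\varphi:M\to M_{Z_T}$.

### 4.1. Structure in codimension one

Let $z$ be a geometric point of $Z_T$, let $P=\overline M_{Z_T,z}$, and let $\tau\in P$ be the class of $\varpi$. By (F1), $Z_T$ is smooth over $k[P]/(\chi^\tau)$ near $z$. So $Z_T$ is locally equidimensional, and the relative rank at $z$ is at most the codimension of $z$. In particular $Z_T\to T$ is strict and smooth on a dense open set $Z^\circ$.

If $z$ has codimension one, (F1) leaves three cases.

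* **Smooth:** $P=\mathbb N\tau$.
* **Boundary:** $P=\mathbb N\tau\oplus\mathbb Ne$, and $\chi^e$ is a uniformizer at $z$.
* **Node:** $P$ has rank two, $\tau$ is interior, and $E=\mathbb Ne\cup\mathbb Ne'$ maps bijectively to $P^{\rm gp}/\mathbb Z\tau\cong\mathbb Z$. Thus $e+e'=\ell\tau$ with $\ell\ge1$. There are two branches at $z$, with uniformizers $\chi^e$ and $\chi^{e'}$.

**Lemma 4.1.** *For any $z$, the stalk $\overline M^{\rm gp}_{Z_T/T,z}$ injects into the product of the stalks at the codimension-one generizations of $z$ in the strict localization.*

*Proof.* The polyhedron $\{y\in\mathrm{Hom}(P,\mathbb R_{\ge0}):y(\tau)=1\}$ has full dimension in its hyperplane and contains no line. So the directions of its edges, bounded or not, span $\tau^\perp$. The edges correspond to the faces $F\subset P$ of corank two with $\tau\notin F$. Hence the torsion-free group $P^{\rm gp}/\mathbb Z\tau$ injects into $\prod_FP^{\rm gp}/(\mathbb Z\tau+F^{\rm gp})$. Since the chart is smooth, each $P/F$ is the stalk at a codimension-one generization of $z$. ∎

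A *flag* $x$ is a geometric point $z$ of codimension one together with a branch of $Z_T$ at $z$. It determines a normalized irreducible component $Y_x$ and a prime divisor $D_x\subset Y_x$. Every prime divisor on a normalized component arises in this way.

Let $\chi^e$ be the uniformizer of the chosen branch. Define $V_x$ and $u_x$ on $\overline M_z$ by
$$\overline\varphi(m)=V_x(m)\,\tau+u_x(m)\,e\quad\text{in }P^{\rm gp},$$
with $u_x=0$ in the smooth case. Then $u_x$ is the germ of the type at $z$, and $V_x$ is induced by $\overline\varphi$ at the generic point of $Y_x$.

In the boundary case, $u_x\ge0$ on $\overline M_z$. At a node with opposite flag $x'$, we have $u_{x'}=-u_x$ and $V_{x'}=V_x+\ell u_x$. So $(V_x,u_x)$ is always admissible.

Fix $c\in\mathcal C$. Define the *height* $h(Y)$ of a normalized component $Y$ to be the value of $\psi_c$ on $\overline\varphi_\eta:\overline M_\eta\to\mathbb N$, where $\eta$ is a geometric generic point of $Y$. By Lemma 3.1, $h(Y_x)=\psi_c(V_x)$. Define the *slope* of a flag by $s_x=\partial_c(V_x,u_x)$.

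Then $s_x=0$ in the smooth case and $s_x\ge0$ in the boundary case. At a node, concavity gives $\ell s_x\ge h(Y_{x'})-h(Y_x)$. Therefore
$$s_x+s_{x'}\ge0,\qquad\text{and}\qquad s_x\ge0\ \text{ if }h(Y_{x'})\ge h(Y_x).\tag{3}$$

**Lemma 4.2.** *For each $Y$ there is a nonzero $\mathcal O_Y$-linear map $\mathcal E_c|_Y\to k(Y)$ whose image is a fractional ideal of order $s_x$ along $D_x$, for every flag $x$ on $Y$.*

*Proof.* On $Y\cap Z^\circ$ we have $M_{Z_T}=\mathcal O^\times\times\varpi^{\mathbb N}$, and $\varphi(m)$ is divisible by $\varpi^{h(Y)}$ for $m\in\mathcal I_c$. The rule
$$\langle m\rangle\longmapsto\alpha\big(\varphi(m)\,\varpi^{-h(Y)}\big)$$
respects the defining relations, and so gives the map.

Let $x$ be a flag on $Y$ and $m\in\mathcal I_{c,z}$. The image of $\langle m\rangle$ is zero if $V_x(m)>h(Y)$. If $V_x(m)=h(Y)$, it is a rational function of order $u_x(m)$. Now apply (1). ∎

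### 4.2. Proof of Theorem C

We may pull back to a standard log point. This does not change the contact orders, which are the $u_x$ above.

Form the sheaves $\mathcal E_c$ on $X$. Choose $a\ge0$ so that each is a quotient of a sum of copies of $L^{-a}$. By Lemma 4.2, on each normalized component $Y$ there is a nonzero map $f^*L^{-a}\to\mathcal O_Y(-\sum s_xD_x)$. So
$$\sum_{x\text{ on }Y}s_x\le a\deg_Yf^*L.$$

Sum this over all $Y$ with $h(Y)\le h_0$. The right side is at most $ad$. By (3), the left side is a sum of nonnegative terms of three kinds:

* $s_x$, for a marking;
* $s_x+s_{x'}$, for a node with both branches included;
* $s_x$, for a node with only the branch $x$ included.

Taking $h_0=\infty$ gives $\sum_ps_p\le ad$, and $0\le s_x+s_{x'}\le ad$ at each node.

Label a node so that $h(Y_x)\le h(Y_{x'})$. If the heights are equal, both slopes are nonnegative. If they are not, take $h_0=h(Y_x)$. In either case $0\le s_x\le ad$, and hence $|s_{x'}|\le ad$.

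These bounds hold for every $c\in\mathcal C$. Lemma 3.2 gives the theorem with $\kappa=a\kappa_0\,\#\mathcal C$. ∎

### 4.3. Arbitrary dimension

**Lemma 4.3.** *The number of irreducible components of the geometric fibres of $\pi$ is bounded. For each coherent sheaf $\mathcal F$ on $\underline Z$ there is an integer $\mu(\mathcal F)$ with the following property. If $Y$ is a normalized component of a geometric fibre and $\mathfrak a\subset\mathcal O_Y$ is the image of a nonzero map $\mathcal F|_Y\to\mathcal O_Y$, then $\operatorname{ord}_D\mathfrak a\le\mu(\mathcal F)$ for every prime divisor $D\subset Y$.*

*Proof.* By Chow's lemma there is a surjection $Z'\to\underline Z$ with $Z'$ closed in some $\mathbb P^n_{\underline S}$. By Bézout's inequality, the degrees of the irreducible components of a geometric fibre of $Z'$ have sum at most a constant $\delta$. This proves the first assertion.

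Choose $a\ge0$ such that $\mathcal F|_{Z'}(a)$ is globally generated. Given $Y$, choose a normalized component $Y'$ of the corresponding fibre of $Z'$ that maps onto $Y$. The nonzero sheaf $\mathfrak a\mathcal O_{Y'}(a)$ is globally generated, so it has a nonzero section. As a section of $\mathcal O_{Y'}(a)$, this has a divisor of degree at most $a\delta$.

By Krull's principal ideal theorem, some prime divisor $D'\subset Y'$ dominates $D$. Then $\operatorname{ord}_D\mathfrak a\le\operatorname{ord}_{D'}(\mathfrak a\mathcal O_{Y'})\le a\delta$. ∎

**Proposition 4.4.** *The numbers $|u_x|$ are bounded, uniformly over all standard points of $H$ and all flags $x$.*

*Proof.* By Lemma 3.2 it suffices to bound $|s_x|$ for a fixed $c$. Let $\mathcal J\subset\mathcal O_Z$ be the ideal of the closed set where $\pi$ is not strict. Define
$$\beta_0=0,\qquad \beta_j=\max\{\beta_{j-1},\ \mu(\mathcal J^{\beta_{j-1}}\otimes\mathcal E_c)\}.$$
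These integers do not depend on any standard point.

Given a standard point, order the normalized components so that $h(Y_1)\le h(Y_2)\le\cdots$. We show by induction on $j$ that
$$-\beta_{j-1}\le s_x\le\beta_j\quad\text{for all flags }x\text{ on }Y_j.$$

By (3), $s_x$ can be negative only at a node whose opposite flag $x'$ lies on some $Y_i$ with $i<j$. In that case $s_x\ge-s_{x'}\ge-\beta_{j-1}$. This is the lower bound.

The ideal $\mathcal J\mathcal O_{Y_j}$ is nonzero, and it vanishes along $D_x$ for every node flag $x$. Multiply the fractional ideal of Lemma 4.2 by $\mathcal J^{\beta_{j-1}}$. By the lower bound, the product has nonnegative order along every prime divisor. Since $Y_j$ is normal, it is an ideal of $\mathcal O_{Y_j}$. It is a nonzero image of $(\mathcal J^{\beta_{j-1}}\otimes\mathcal E_c)|_{Y_j}$, and its order along $D_x$ is at least $s_x$. Lemma 4.3 gives $s_x\le\beta_j$.

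The number of components is bounded, so the proposition follows. ∎

## 5. Quasi-compactness

**Proposition 5.1.** *The space $\underline H$ is quasi-compact. Over each geometric point of $S$, only finitely many types occur.*

*Proof.* **Step 1: preparing the base.** By noetherian induction we may assume $\underline S$ integral. We may also replace it by any integral affine scheme of finite type dominating it. So we may assume that $M_S=\mathcal O^\times\times Q$, with $\alpha(Q\smallsetminus0)=0$.

Choose an étale surjection $U\to Z$ of finite type such that, on each connected component of $U$, both $M$ and $M_Z$ have charts, the latter compatible with $Q$.

Partition $U$ into finitely many irreducible locally closed strata $\Sigma$, on each of which $\overline M$ and $\overline M_Z$ are fixed quotients $G_\Sigma$ and $P_\Sigma$ of the chart monoids by faces. Write $\Sigma\preceq\Sigma'$ if $\Sigma$ meets the closure of $\Sigma'$. In that case there are quotient maps $G_\Sigma\to G_{\Sigma'}$ and $P_\Sigma\to P_{\Sigma'}$. Also partition $U\times_ZU$ into finitely many connected locally closed strata, each mapping into a single stratum under each projection.

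Choose these partitions on the geometric generic fibre, with the closure of each stratum a union of strata, and spread them out [EGA IV, 9.5.3, 9.7.7]. After replacing $S$, we may then assume the following for every geometric point $s$ of $S$:

* each $\Sigma_s$ is nonempty and irreducible;
* if $\Sigma\preceq\Sigma'$, then $\Sigma_s$ lies in the closure of $\Sigma'_s$;
* each stratum of $U\times_ZU$ has a point over $s$.

**Step 2: ghost maps extend from a fibre.** For a homomorphism $\theta:Q\to Q'$ to a sharp fs monoid, put $\overline M_Z[\theta]=\overline M_Z\oplus_QQ'$. A homomorphism $\overline M\to\overline M_Z[\theta]$ on $U$ is the same as a family of homomorphisms
$$\lambda_\Sigma:G_\Sigma\to P_\Sigma\oplus_QQ'$$
commuting with the quotient maps for $\Sigma\preceq\Sigma'$. Indeed, a sheaf map is constant along each connected stratum and commutes with generization. Conversely, given such a family, lift the values of $\lambda_\Sigma$ on generators to the chart. This defines a sheaf map with the prescribed germs near any point of $\Sigma$.

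By Step 1, exactly the same description holds on each fibre $U_s$. Descent to $Z$ can be checked at one geometric point of each stratum of $U\times_ZU$, and we can choose these points over $s$. Hence every homomorphism $\overline M\to\overline M_Z[\theta]$ on $Z_s$ extends uniquely to $Z$.

**Step 3: there are finitely many types.** By Step 2, the type of a standard point over $s$ is a compatible family of maps $u_\Sigma:G_\Sigma\to P_\Sigma^{\rm gp}/Q^{\rm gp}$. By Lemma 4.1 it is determined by those $u_\Sigma$ for which $\Sigma$ contains a codimension-one point of $U_s$. By Proposition 4.4, these range over a finite set independent of the standard point. So only finitely many families $(u_\Sigma)$ occur.

When $\underline S$ is a geometric point, no replacement is needed in Step 1. This proves the second assertion.

**Step 4: one ghost map for each type.** Choose a standard point above each point of $\underline H$. Let $(T_i,\varphi_i)_{i\in I}$ be those with a given type $(u_\Sigma)$. It suffices to show that their images lie in a quasi-compact subset of $\underline H$.

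The map $T_i\to S$ consists of a point $s_i$ and a homomorphism $(\xi_i,\theta_i):Q\to k_i^\times\times\mathbb N$ with $\theta_i$ local. By (F1), the ghost map $\overline\varphi_i$ is given by
$$\lambda_{\Sigma,i}(g)=\big(e_\Sigma(g),\,n_{\Sigma,i}(g)\big)\in E_\Sigma\times\mathbb N .$$
The element $e_\Sigma(g)$ does not depend on $i$, because $E_\Sigma$ injects into $P_\Sigma^{\rm gp}/Q^{\rm gp}$ and the type is fixed.

Put $\theta=(\theta_i)_i:Q\to\mathbb N^I$. Let $Q'\subset\mathbb N^I$ be the saturation of the submonoid generated by $\theta(Q)$ and the elements $(n_{\Sigma,i}(g))_i$, where $\Sigma$ runs over the strata and $g$ over the irreducible elements of $G_\Sigma$. This is a sharp fs monoid.

The projections $\mathrm{pr}_i:Q'\to\mathbb N$ induce injective homomorphisms
$$P_\Sigma\oplus_QQ'=E_\Sigma\times Q'\hookrightarrow\prod_i\big(P_\Sigma\oplus_{Q,\theta_i}\mathbb N\big).$$
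By construction $(\lambda_{\Sigma,i})_i$ factors through the left side. By injectivity, the resulting maps satisfy the compatibility and descent conditions of Step 2. We obtain a single homomorphism $\lambda:\overline M\to\overline M_Z[\theta]$ on $Z$ that induces every $\overline\varphi_i$.

Divide $I$ into finitely many parts according to the face $\mathrm{pr}_i^{-1}(0)$ of $Q'$. On each part, replace $Q'$ by its quotient by that face. We may thus assume that all $\mathrm{pr}_i$ are local. Also $\theta$ is local, since $\mathrm{pr}_i\circ\theta=\theta_i$.

**Step 5: a parameter space.** Give $B=\underline S\times\operatorname{Spec}\mathbb Z[Q^{\rm gp}]$ the log structure $\mathcal O^\times\times Q'$, with $\alpha(Q'\smallsetminus0)=0$. Map $B$ to $S$ by $q\mapsto(\xi(q),\theta(q))$, where $\xi$ is the tautological character. The ghost sheaf of $Z_B$ is the pullback of $\overline M_Z[\theta]$.

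By (F4) and (F5), the lifts of $\lambda$ to morphisms $M\to M_{Z_B}$ are parametrized by a strict $B$-scheme $B'$ of finite type. The universal lift defines a morphism $B'\to H$.

Let $T_i'$ be the point $(s_i,\xi_i)$ of $B$ with the induced log structure. The projection $\mathrm{pr}_i$ gives an $S$-morphism $T_i\to T'_i$. For any morphism $M_1\to M_2$ of integral log structures, $M_1=M_2\times_{\overline M_2}\overline M_1$. So the pair $(\varphi_i,\lambda)$ defines a morphism $M\to M_{Z_{T_i'}}$ that lifts $\lambda$ and induces $\varphi_i$.

Thus every $T_i\to H$ factors through the quasi-compact scheme $B'$. ∎

## 6. The valuative criterion

Let $R$ be a complete discrete valuation ring with algebraically closed residue field $k$, uniformizer $t$ and fraction field $K$. Let $N_K\cong K^\times\times Q_K$ be a log structure on $\operatorname{Spec}K$ with constant ghost sheaf. Its maximal extension is the saturated monoid
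$$N_\infty=\{\nu\in N_K:\alpha(\nu)\in R\}.$$

A *model* is a submonoid $N\subset N_\infty$ containing $R\smallsetminus0$ such that $N/R^\times$ is fs and $N[t^{-1}]=N_K$. Every finite subset of $N_\infty$ lies in a model, and any two models lie in a third. A model defines a log structure on $\operatorname{Spec}R$ extending $N_K$.

Suppose we are given $\operatorname{Spec}R\to\underline S$ and a compatible log morphism $(\operatorname{Spec}K,N_K)\to S$. For all sufficiently large models $N$, this extends uniquely to $(\operatorname{Spec}R,N)\to S$. We consider only such models.

Base change gives a log structure $M_N$ on the fixed scheme $\underline Z_R$. Its restriction $M_K$ to the generic fibre does not depend on $N$. Let $j:\underline Z_K\to\underline Z_R$ be the inclusion.

**Proposition 6.1.** *Let $z$ be a geometric point of the closed fibre, $A$ the strict henselization of $\underline Z_R$ at $z$, and $W=\operatorname{Spec}A[1/t]$.*

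1. *The map $M^{\rm gp}_{N,z}\to\Gamma(W,M_K^{\rm gp})$ is bijective.*
2. *If $m\in\Gamma(W,M_K)$ and $\alpha(m)\in A$, then $m\in M_{N',z}$ for some model $N'\supset N$.*

*Proof.* Put $Q=N/R^\times$ and let $\tau$ be the class of $t$. Choose a chart $Q\to N$ with $\tau\mapsto t$. Elements of $Q$ outside $\mathbb N\tau$ map to $0$ in $R$. Extend the chart to $P=\overline M_{N,z}$ as in (F1), so that $M^{\rm gp}_{N,z}=A^\times\times P^{\rm gp}$. Since $\pi$ is flat with reduced geometric fibres, $t$ is a nonzerodivisor in $A$ and $A/tA$ is reduced.

*The strata of $W$.* For $w\in W$, the set $\{p:\chi^p(w)\ne0\}$ is a face $F$ of $P$ with $F\cap Q=\mathbb N\tau$. For any face with this property put
$$A_F=A/(\chi^p:p\notin F).$$
This is a strict local ring of a smooth $R[F]/(\chi^\tau-t)$-algebra. The group $F^{\rm gp}/\mathbb Z\tau$ is torsion free, so that algebra is log smooth over $R$ with its standard log structure. By (F7), $A_F$ is a normal domain and
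$$A_F[\chi^{-p}:p\in F]^\times=A_F^\times\times F^{\rm gp}.\tag{4}$$
So $W$ is the disjoint union of the irreducible sets $W_F=\operatorname{Spec}A_F[\chi^{-p}:p\in F]$. On $W_F$ the sheaf $\overline M_K$ is constant, with stalk $P/F$.

Among these faces there is a smallest one, namely the face $F_0$ generated by $\tau$. The generic point $w_0$ of $W_{F_0}$ lies in the closure of every $W_F$. Each $\chi^p$ with $p\in F_0$ is invertible on $W$.

*Injectivity in (1).* Suppose $a[p]\mapsto1$, with $a\in A^\times$ and $p\in P^{\rm gp}$. The ghost stalk at $w_0$ shows that $p\in F_0^{\rm gp}$. Then (4) for $F_0$ gives $p=0$. Finally $a=1$, because $A\subset A[1/t]$.

*Surjectivity in (1).* Let $m\in\Gamma(W,M_K^{\rm gp})$. After dividing by some $[p]$, we may assume that $\overline m$ vanishes at $w_0$. It then vanishes at the generic point of each $W_F$, and hence on all of $W$. So $m\in A[1/t]^\times$. By (4) we may divide by a further $[p]$, with $p\in F_0^{\rm gp}$, so that $m$ restricts to a unit of $A_{F_0}$.

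By (4), the restriction of $m$ to $A_F[1/t]$ is $a\chi^p$ with $a\in A_F^\times$ and $p\in F^{\rm gp}$. It is invertible at $w_0$, so $p\in F_0^{\rm gp}$ by (F7). Restricting further to $A_{F_0}[1/t]$ shows that $p=0$. Thus $m$ restricts to a unit of every $A_F$.

Write $m=b/t^n$ with $b\in A$ and $n\ge0$ minimal. Since $W$ is dense in $\operatorname{Spec}A$, the closed sets $\operatorname{Spec}A_F$ cover $\operatorname{Spec}A$. If $n>0$, then $b$ maps into $tA_F$ for every $F$, so $b$ vanishes at every point of $\operatorname{Spec}A/tA$. This ring is reduced, so $b\in tA$, contradicting minimality. Hence $m\in A$. The same argument applies to $m^{-1}$, so $m\in A^\times$.

*Proof of (2).* By (1), $m=a[p]$ with $a\in A^\times$ and $p\in P^{\rm gp}$. The ghost stalk at $w_0$ shows that $p\in P+F_0^{\rm gp}=P-\mathbb N\tau$. Since $P=E+Q$, we can write $m=a[e]\nu$ with $e\in E$ and $\nu\in N_K$.

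The monomial $\chi^e$ is nonzero in the localization of $k[P]/(\chi^q:q\in Q\smallsetminus0)$ at its vertex, and $A/tA$ is faithfully flat over that local ring. So $\chi^e\notin tA$. The hypothesis $a\chi^e\alpha(\nu)\in A$ therefore forces $\alpha(\nu)\in R$. Take for $N'$ a model containing $N$ and $\nu$. ∎

**Proposition 6.2.** *Given $\operatorname{Spec}R\to\underline S$, every $K$-point of $\underline H$ over it has at most one extension to $R$. An extension exists after a finite extension of $K$.*

*Proof.* *Existence.* Let $N_K$ be the pullback of $M_H$ to $\operatorname{Spec}K$. After a finite extension, its ghost sheaf is constant. The $K$-point gives a morphism $M|_{\underline Z_K}\to M_K$. By adjunction we get a map $M|_{\underline Z_R}\to j_*M_K$ compatible with $\alpha$. By Proposition 6.1(1), each $M_N$ is a subsheaf of $j_*M_K$.

Near a point $z$ of the closed fibre, $M$ is generated by units and finitely many sections. By Proposition 6.1(2), their images lie in $M_N$ near $z$, for $N$ large. By quasi-compactness, a single $N$ works everywhere.

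The resulting map $M\to M_N$ commutes with $\alpha$, because $\mathcal O\subset j_*\mathcal O$. It defines a morphism $(\operatorname{Spec}R,N)\to H$, whose underlying morphism is the required extension.

*Uniqueness.* Let $a_1,a_2$ be two extensions, and $N_K$ the common restriction of $a_1^*M_H$ and $a_2^*M_H$ to $K$. Its ghost sheaf is constant, since $R$ is strictly henselian. Both $a_i^*M_H$ map into $N_\infty$, and hence into a common model $N$.

We obtain two log morphisms $(\operatorname{Spec}R,N)\to H$. They induce the same morphism to $S$, because $N\subset N_K$. The corresponding maps $M\to M_N$ agree on the generic fibre. Since $M_N\subset j_*M_K$, they are equal. So $a_1=a_2$. ∎

## 7. Proofs of the main results

**Proof of Theorem 2.1.** By (F2) and Proposition 5.1, $\underline H$ is of finite type over $\underline S$.

We next check that it is quasi-separated. Let $a_1,a_2:T\to\underline H$ be $\underline S$-morphisms from a noetherian affine scheme. By (F6), the space of isomorphisms $a_1^*M_H\cong a_2^*M_H$ compatible with $M_S$ has an étale cover by a noetherian scheme $T'$. Over $T'$ we get two morphisms $M\to M_{Z_{T'}}$.

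Their ghost maps agree on an open subset of $\underline Z_{T'}$. By properness, the fibres contained in this subset form an open set $T''\subset T'$. Over $T''$, equality of the two morphisms is a closed condition, by (F4) and (F5). The resulting noetherian scheme surjects onto the equalizer of $a_1$ and $a_2$. So the diagonal of $\underline H$ is quasi-compact.

Proposition 6.2 and the valuative criteria [LMB, 7.8, 7.10] now show that $\underline H\to\underline S$ is proper.

By Proposition 5.1, only finitely many types occur in each geometric fibre. By §4.1, $\pi$ is strict on a dense open subset of each fibre, so (F3) applies. Since $H\to H^{\rm fine}$ is finite, the fibres of $\underline H\to\underline S$ are finite. A proper quasi-finite morphism of algebraic spaces is finite. ∎

**Proof of Theorem A.** An enhancement of $f$ is a morphism $f^*M_X\to M_Z$ whose restriction to $\pi^*M_S$ is the structure map. So the functor in question is the fs fibre product
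$$H(f^*M_X)\times_{H(\pi^*M_S)}S.$$
An fs fibre product is finite over the fibre product of the underlying schemes. Now apply Theorem 2.1. ∎

**Proof of Corollary B.** For (1), apply Theorem A to the universal morphism over $\mathrm{Hom}_{\underline S}(\underline Z,\underline X)$.

For (2), take an ordinary stable map $f:\underline C\to\underline X$ over a noetherian $\underline S$-scheme $\underline W$. Give $\underline W$ the direct sum of $M_S$ and the basic log structure of the curve. The resulting log curve $C\to W$ is proper, log smooth and saturated.

By the universal properties of basic log curves and basic log maps [GS, Propositions A.2 and 1.24; W1], the pullback of $\mathscr M(X/S)$ to $\underline W$ represents the enhancements of $f$ to $W$-morphisms $C\to X\times_SW$. Equivalently, it represents
$$H(f^*M_X)\times_{H(M_S|_{\underline C})}W,$$
where the spaces $H$ are formed for $C\to W$. By Theorem 2.1 this is finite over $\underline W$.

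The stack of ordinary stable maps with given genus, number of markings and degree is proper over any noetherian base [AO]. The last assertion follows. ∎

**Remark.** Log smoothness cannot be replaced by the weaker hypotheses of (F2) and (F3). Let $Z\to\operatorname{Spec}R$ be a regular semistable curve with smooth generic fibre and connected closed fibre $D_1\cup D_2$, and give both schemes the *trivial* log structure. Let $M$ be the rank-one log structure defined by $\mathcal O(D_1)$ with its zero section. A fibre of $H(M)$ is nonempty exactly when $\mathcal O(D_1)$ is trivial on the corresponding fibre of $Z$. So the generic fibre of $H(M)$ is nonempty and its closed fibre is empty, and $H(M)$ is not proper.
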